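# NOISE-INDUCED PHASE ORDERING IN CHAOTIC MAP LATTICES AT ARBITRARILY WEAK COUPLING

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the noisy coupled map lattice of Angelini, Pellicoro and Stramaglia at small coupling $g$. We prove that additive noise induces coarsening for arbitrarily small $g$, and that the effect is reentrant. As $g\to0$ the coarsening region shrinks to a single noise strength $\sigma_0=0.07839\ldots$, given in closed form. The depinning line is $\sigma=\sigma_0-1.050\,g+o(g)$. We also determine, to first order in $g$, the noise interval in which finite lattices order completely, and we prove complete ordering for the infinite chain.

## 1. Introduction

Lattices of chaotic maps with two symmetric attractors can separate into phases, much as a quenched ferromagnet does. Lemaître and Chaté [1] found numerically that domains grow when the coupling exceeds a threshold, and that domain walls are pinned below it. Larger simulations later recovered normal curvature-driven growth above the threshold [2].

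Angelini, Pellicoro and Stramaglia [3] added bounded noise to such a lattice. In their simulations a moderate noise restored phase separation below the threshold, and a stronger noise destroyed it again. Their data reached down to $g=0.025$. By extrapolation they suggested that the two critical curves meet at $g=0$, and they left the behaviour near that point open.

The closest analytical work known to us is that of Schmüser, Just and Kantz [4]. They considered a deterministic chain of maps near an attractor-merging point, and found a separate threshold for a spin flip in each configuration of its neighbours. We borrow this idea. Their expansion is formal, since it neglects simultaneous flips, and their ordered phase is antiferromagnetic. Rigorous phase transitions are known for specially constructed map lattices [5], and sudden changes of the invariant sets of a single map under bounded noise are treated in [6]. For the zero-temperature Ising model, Nanda, Newman and Stein [7] and Camia, De Santis and Newman [8] proved coarsening by energy and corner-counting arguments, which we adapt.

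Here we settle the zero-coupling question for the model of [3], with its original map and parameters. Two steps are new. We solve exactly the problem of how strongly a chaotic neighbour can favour a flip. We then find a noise window in which a suitably defined spin obeys the zero-temperature Ising rule without exception, simultaneous flips included.

Section 2 recalls the model and fixes the constants. Section 3 states and proves the results, and Section 4 contains the conclusions.

## 2. The model

On the square lattice the variables evolve according to
$$x_i(t+1)=(1-4g)\,u_i(t)+g\sum_{j\sim i}u_j(t)+\xi_i(t),\qquad u_i=f(x_i).\tag{1}$$
The $\xi_i(t)$ are independent and uniform in $[-a,a]$, with $a=\sigma/2$. The map is odd, and
$$f(x)=\mu x\quad(0\le x\le\tfrac13),\qquad f(x)=b\,e^{-\alpha(x-1/3)}\quad(x\ge\tfrac13),$$
where $\mu=1.9$, $\alpha=6$ and $b=\mu/3$. The Lipschitz constant of $f$ is $3.8$. The coupling term $g\sum_j(u_j-u_i)$ has modulus at most $8bg<5.1\,g$.

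The initial values are independent, with a common symmetric law supported in $J\cup(-J)$, where $J=[0.09,0.64]$. This includes the invariant distribution on the two attractors used in [3].

The spins are $s_i=\operatorname{sgn}x_i$. The persistence $p(t)$ is the probability that a given spin has not changed up to time $t$. As domain size $\ell(t)$ we take the mean length of the maximal horizontal run of equal spins through the origin.

Let $a_0$ solve $f(b+a_0)=\mu a_0/(\mu-1)$. In terms of the Lambert function $W$,
$$\sigma_0=2a_0=\tfrac13\,W\!\left(1.8\,e^{-1.8}\right)=0.078394\ldots\tag{2}$$
Set
$$M=b+a_0,\qquad m=\frac{a_0}{\mu-1}\simeq0.04355,\qquad y=\mu m=f(M)\simeq0.08275 .$$
Then $f([m,M])=[y,b]$ and $y-a_0=m$. Hence $[m,M]$ is invariant for a single map with noise $a\le a_0$, and at $a=a_0$ the invariance is marginal.

Let $v\simeq0.43510$ be the solution of $v=f(v-a_0)$ on the decreasing branch. Define
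$$\kappa=|f'(M)|=\alpha y\simeq0.4965,\qquad S=\frac{\mu}{\mu-1},\qquad D=\kappa+S\simeq2.6076,$$
$$Q_1=S(v+y)-\kappa\Big(b+\frac v\mu-a_0\Big)\simeq0.6846,\qquad q=2Sy-\kappa(b+m-a_0)\simeq0.0328 .$$
The phase diagram is described by the two slopes
$$c=\frac{2Q_1}{D}\simeq0.525,\qquad c'=\frac{2(Q_1+3q)}{D}\simeq0.600 .\tag{3}$$

## 3. Results

**Theorem.** Fix $0<\varepsilon<0.1$. There is $g_0>0$ such that the following holds for $0<g<g_0$. Parts (A), (B) and (D) refer to the infinite lattice.

**(A) Depinning.** If $0\le\sigma\le\sigma_0-(2c+\varepsilon)g$, then $p(t)\ge1/8$ for all $t$, and $\ell(t)$ is bounded. If $\sigma\ge\sigma_0-(2c-\varepsilon)g$, then almost surely every spin flips infinitely often, so $p(t)\to0$.

**(B) Coarsening.** Let $\sigma_0-(2c-\varepsilon)g\le\sigma\le\sigma_0-(c'+\varepsilon)g$. With probability tending to one as $t\to\infty$, the spins in any fixed square window are constant along each row or constant along each column. In particular $\ell(t)\to\infty$, and there is long-range order along the axes: for every $L$,
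$$\liminf_{t\to\infty}\Big\langle\Big(\frac1L\sum_{k=1}^{L}s_{(k,0)}(t)\Big)^2\Big\rangle\ge\frac12 .\tag{4}$$

**(C) Complete ordering.** Consider a finite periodic lattice with sides at least 4. If $\sigma_0-(c-\varepsilon)g\le\sigma\le\sigma_0$, then almost surely all spins become equal and never change again. This fails for $\sigma\le\sigma_0-(c+\varepsilon)g$ and for $\sigma\ge\sigma_0+\varepsilon g$.

**(D) Reentrance.** If $\sigma\ge\sigma_0+\varepsilon$, there is a unique stationary state, approached exponentially fast. Spin correlations decay exponentially with distance, uniformly in time. Moreover $\ell(t)$ is bounded and $p(t)$ decays exponentially.

By (A), (B) and (D), the closure of the parameter region in which $\ell(t)$ is unbounded meets the axis $g=0$ at exactly one point, $\sigma=\sigma_0$.

In the proofs we write $a=a_0-\lambda g$, that is, $\sigma=\sigma_0-2\lambda g$. We shall see that $k$ opposite neighbours become able to flip a spin at $\lambda D=kQ_1$.

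### 3.1 The pull of a neighbour

An *orbit* is a sequence $x(n)\in[-M,M]$, $n\ge0$, with $|x(n+1)-f(x(n))|\le a_0$. Writing $u(n)=f(x(n))$, we define its *pull* as
$$Q=\kappa\,[u(0)-b]+\sum_{n\ge1}\mu^{1-n}\,[y-u(n)].\tag{5}$$

**Lemma 1.**

(i) If $x(0)\ge m$, then $Q\le0$. Equality holds for the orbit $\frac13,M,m,m,\dots$

(ii) Every orbit has $Q\le Q_1$. Equality holds for an orbit in $[-M,-m]$ that starts in $-J$.

(iii) If $Q>q$, there is $n\ge2$ such that $x(n)<-m$ and $x(k)<m$ for all $k\le n$.

*Proof.* (i) The orbit stays in $[m,M]$, so $y\le u(n)\le b$ for all $n$.

(ii) The orbit with $x(0)=-(v/\mu-a_0)/\mu\simeq-0.0999$, $x(1)=-v/\mu$ and $x(n)=-(v-a_0)$ for $n\ge2$ has $Q=Q_1$.

For the upper bound we may assume $x(0)<m$. Put $v_n=-u(n)$ and $d_n=v_n-v$. Then $v_0>-y$, so $v_1\le\mu(v_0+a_0)$, and therefore
$$Q-Q_1\le\sum_{n\ge1}\mu^{1-n}d_n-\frac\kappa\mu\,d_1 .\tag{6}$$
The right side increases with each $d_n$, so we may replace negative $v_n$, $n\ge1$, by zero. After this replacement, consecutive values $d=d_n$ and $d'=d_{n+1}$ satisfy
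$$d'\le b-v<0.2,\qquad d'\le\mu(d+0.2454),$$
$$d'\le3.8\,|d|\ \ \text{if }d\le0,\qquad d'\le-h(d)\ \ \text{if }d\ge0,$$
where $h(d)=v(1-e^{-6d})$.

Consider the increasing function
$$U(d)=\min\{0.15\,d,\ \ 0.7\,d,\ \ d+0.016,\ \ 1.7\,d+0.172\}.$$
We claim that $d+U(d')/\mu\le U(d)$.

Let $d\le0$. Combining $U(d')\le0.15\,d'$ with $d'\le3.8|d|$ gives the bound $0.7d$, which is at most $0.15d$. Combining it with $d'<0.2$ gives the bound $d+0.016$. Combining $U(d')\le0.7\,d'$ with $d'\le\mu(d+0.2454)$ gives the bound $1.7d+0.172$.

Let $0\le d\le0.2$. Then $U(d)=0.15d$, and we need $U(-h(d))\le-1.615\,d$. This follows from
$$\begin{aligned}0.7\,h(d)&\ge1.615\,d&&\text{on }[0,\,0.03],\\ h(d)-0.016&\ge1.615\,d&&\text{on }[0.03,\,0.14],\\ 1.7\,h(d)-0.172&\ge1.615\,d&&\text{on }[0.14,\,0.2].\end{aligned}$$
Since $h$ is concave, it suffices to check the endpoints, using $h(0.03)>0.071$, $h(0.14)>0.247$ and $h(0.2)>0.304$.

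Iterating the claim gives $\sum_{n\ge1}\mu^{1-n}d_n\le U(d_1)$. Since $0.15<\kappa/\mu<0.7$, we have $U(d_1)\le(\kappa/\mu)d_1$. So the right side of (6) is nonpositive.

(iii) By (i), $x(0)<m$ and hence $u(0)<y$. Suppose that $u(n)\ge-y$ for all $n\ge1$, and let $e=\max\{0,\,u(0)-a_0+m\}$. Then $u(1)\ge-y+\mu e$, so $Q\le q+(\kappa-\mu)e\le q$, a contradiction. Thus $u(n)<-y$ for some $n\ge1$, which gives $x(n+1)<-m$. No earlier point lies in $[m,M]$, because that interval is invariant. ∎

### 3.2 Forbidden flips

In this subsection $0\le\lambda\le1$, so $|x_i(t)|\le M$ at all times. Let
$$m_g=m+6g,\qquad I=(-m_g,m_g).$$
A *visit* is a maximal time interval that a site spends in $I$. For small $g$, a site cannot change sign without a visit, and no visit begins before time 2.

Define the *anticipated spin* $\tilde s_i(t)$ as the sign of $x_i$ at the first time $t'\ge t$ with $x_i(t')\notin I$. Section 3.3 shows that this time is almost surely finite. The anticipated spin can change only at the beginning of a visit.

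Lemma 1 carries over to the coupled system. Given $\eta>0$ and $C$, for small $g$ the trajectory of any site, counted from any time origin, satisfies
$$\begin{aligned}&Q\le Q_1+\eta,\\&Q\le\eta\quad\text{if }x(0)\ge m-Cg,\\&\tilde s(1)=\tilde s(2)=-1\quad\text{if }Q>q+\eta .\end{aligned}\tag{7}$$
To see this, take counterexamples with $g\to0$ and extract a pointwise convergent subsequence. The limit is an orbit, and $Q$ converges. The first two statements then follow from Lemma 1(i) and (ii). For the third, take $n$ from Lemma 1(iii). Far along the subsequence, $x(n)\le-m_g$ and $x(k)<m$ for $k\le n$, which forces $\tilde s(1)=\tilde s(2)=-1$.

**Lemma 2.** Given $\eta>0$, there are $N$ and $C$ such that the following holds for small $g$. Suppose that site $i$ begins a visit at time $t$, coming from the positive side.

(i) If the visit is shorter than $N$ steps, then $x_i\ge m-Cg$ throughout, and the visit ends on the positive side.

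(ii) Otherwise the pulls of the neighbours, with time origin $t-2$, satisfy $\sum_{j\sim i}Q_j\ge\lambda D-\eta$.

*Proof.* Shift time so that $t=2$. A site in $[m_g,\frac13]$ is sent above $\mu m_g-a_0-5.1g>m_g$. Hence $x_i(1)>\frac13$.

From (1),
$$x_i(1)\le M-g\Big[\lambda+\sum_j\big(b-u_j(0)\big)\Big].$$
By convexity, $f(x)\ge y+\kappa(M-x)$ for $x\ge\frac13$. In the variable $z=(x_i-m)/g$ this gives
$$z(2)\ge\kappa\Big[\lambda+\sum_j\big(b-u_j(0)\big)\Big]+\lambda+\sum_j\big(u_j(1)-y\big)-O(g).\tag{8}$$
While $x_i(n)$ is on the linear branch,
$$z(n+1)\ge(1-4g)\mu\,z(n)+\lambda+\sum_j\big(u_j(n)-y\big).\tag{9}$$
Thus $z$ is bounded below by a constant depending only on $N$ during the first $N$ steps of the visit. This proves (i).

If the visit lasts at least $N$ steps, iterating (9) gives
$$\mu^{1-N}z(N+1)\ge\lambda D-\sum_jQ_j-O(\mu^{-N})-O_N(g).\tag{10}$$
Since $z(N+1)<6$, we obtain (ii) by choosing first $N$ and then $g$. ∎

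The next two statements hold for every realization of the noise.

**Lemma 3.** Fix $\eta>0$ and let $g$ be small.

(i) Suppose $\lambda D\ge kQ_1+5\eta$. Consider a set of initially equal spins, each having at most $k$ neighbours outside the set. These spins never flip.

(ii) Suppose $\lambda D\ge Q_1+3q+6\eta$. Whenever $\tilde s_i$ flips, at least two of its neighbours have anticipated spins that are opposite to $\tilde s_i$ before the step and do not flip in that step.

*Proof.* (i) Let the spins be positive, and consider an earliest visit of length at least $N$ by a site of the set. Until it begins, all sites of the set satisfy $x\ge m-Cg$, by Lemma 2(i). Then (7) gives $\sum_jQ_j\le kQ_1+4\eta$. Taking the error in Lemma 2(ii) to be $\eta/2$ gives a contradiction. So all visits are short, and no spin flips.

(ii) Let $\tilde s_i(t-1)=+1$ and $\tilde s_i(t)=-1$. A visit begins at $t$ and ends on the negative side, so Lemma 2(ii) applies. If at most one neighbour had $Q_j>q+\eta$, then $\sum_jQ_j\le Q_1+3q+4\eta$, which is too small. So at least two neighbours have $Q_j>q+\eta$. By (7), both have $\tilde s_j(t-1)=\tilde s_j(t)=-1$. ∎

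### 3.3 Allowed flips

Let $w_0,w_1,\dots$ be a sequence whose *jumps* $|w_{n+1}-f(w_n)|$ are at most $a-6g$. For small $g$, a site within $g^2$ of $w_n$ moves to within $g^2$ of $w_{n+1}$ with conditional probability $2g^2/\sigma$, whatever its neighbours do. We then say that the site *follows* the sequence. Given the present state, these events are independent for different sites.

We need a steering property of $f$: **with jumps of at most $0.035$, any positive point can be led to any point of $J$, through positive values, in exactly $T$ steps, for every $T\ge10$.**

Two upward jumps suffice to enter $J$. The points from which $0.4$ is reached in one, two and three steps include, respectively,
$$[0.20,0.22]\cup[0.40,0.42],$$
$$[0.09,0.13]\cup[0.20,0.23]\cup[0.39,0.42]\cup[0.49,0.55],$$
$$[0.09,0.13]\cup[0.19,0.30]\cup[0.35,0.42]\cup[0.48,0.64].$$
The gaps in the last set are shorter than $0.07$, so four steps suffice from all of $J$. One can wait at $0.4$, because $f(0.4)\simeq0.4245$. Finally, the points reached from $0.4$ in one to four steps include $[0.39,0.45]$, $[0.28,0.48]$, $[0.23,0.64]$ and $J$.

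In particular, from any state a site leaves $I$ within a bounded time with probability bounded below. So $\tilde s$ is well defined.

**Lemma 4.** Fix $\eta>0$ and $k\in\{0,1,2\}$. Let $g$ be small and $\lambda D\le kQ_1-\eta$. There are $T$ and $\rho>0$, depending on $g$ and $\sigma$, with the following property. Let a finite set $\Lambda$ contain a site $i$ and its neighbours, at least $k$ of which have spin opposite to $s_i$. From any such state, with probability at least $\rho^{|\Lambda|}$, after $T$ steps:

- $s_i$ is reversed, and the other spins of $\Lambda$ have never changed;
- all variables in $\Lambda$ are within $g^2$ of $\pm0.4$.

On this event $\tilde s_i$ is also reversed, while $\tilde s_j=s_j$ throughout for the other sites of $\Lambda$.

*Proof.* We may take $\lambda D=kQ_1-\eta$, since the noise values prescribed below remain available for larger $a$. Let $s_i=+1$.

Steer $i$ and its positive neighbours to $\frac13$. Steer its negative neighbours to the starting point of the optimal orbit of Lemma 1(ii). Steer all other sites of $\Lambda$ to $\pm0.4$, according to their signs, and keep them there. Call the arrival time 0.

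For the next $N$ steps, let the neighbours follow the optimal orbits of Lemma 1(i) and (ii), with the noise values of those orbits multiplied by $1-\delta$. This is possible for small $g$, and it preserves their signs. At site $i$ require $\xi_i(0)\in[a-g^2,a]$, and afterwards $\xi_i(n)\in[-a,-a+g^2]$.

Now (8) and (9) are equalities up to $O(g)$, and so (10) is an equality up to its error terms. Choose $N$ large, then $\delta$ small, then $g$ small. We obtain
$$z(N+1)\le-\tfrac12\,\eta\,\mu^{N-1}<-\frac{|\lambda|+6}{\mu-1}-1 .$$
From this time on, $z(n+1)\le\mu z(n)+|\lambda|+6$ on the linear branch, whatever the neighbours do. Hence $x_i$ decreases and passes $-m_g$ within $O(\ln(1/g))$ steps.

Meanwhile steer the neighbours to $\pm0.4$, and finally steer $i$ to $-0.4$. Each requirement has conditional probability at least $g^2/\sigma$ per site and step. The statement about $\tilde s$ holds because the other sites keep their signs and all sites end outside $I$. ∎

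### 3.4 The depinning line

Let $\sigma=\sigma_0-(2c+\varepsilon)g$, so that $\lambda D=2Q_1+\varepsilon D/2$. By Lemma 3(i), every initially uniform $2\times2$ block is frozen. The same holds for smaller $\sigma$, including $\sigma=0$, because the lemma covers every noise realization of that size.

A given block is uniform with probability $1/8$, so $p(t)\ge1/8$. Disjoint blocks along a row are independently frozen with either sign, each with probability at least $1/16$. Run lengths therefore have a geometric tail, and $\ell(t)$ is bounded.

Now let $\sigma\ge\sigma_0-(2c-\varepsilon)g$. Call a flip *legal* if the spin has at least two opposite neighbours. By Lemma 4, any finite sequence of legal flips is realized in bounded time with probability bounded below.

We follow the strategy of [7], and use a standard fact from bootstrap percolation (see [9]). If a subset of $\mathbb Z^2$ contains every site having two neighbours in it, then its connected components are products of two intervals.

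*Claim.* Suppose that two sites in one row have opposite spins, and that two sites in one column have opposite spins. Then some finite sequence of legal flips reverses one of these sites.

Let $G$ be the set of sites that are negative, or can be made negative by finitely many legal flips from $+$ to $-$. Its components are products of intervals. Let $H\subset G$ be the set of negative sites that no finite sequence of legal flips from $-$ to $+$ reverses. Every site of $H$ has at least three neighbours in $H$.

A component of $G$ that meets $H$ cannot lie in a quadrant. Otherwise its point of $H$ that is extreme in the direction of the apex would have two neighbours outside $H$. Such a component is therefore a strip, infinite in both directions.

If the claim fails, the chosen negative sites are in $H$ and the chosen positive sites are outside $G$. The negative site of the row then lies in a vertical strip, and that of the column in a horizontal strip. These strips cross, so they are a single component, equal to $\mathbb Z^2$. This contradiction proves the claim.

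By compactness, for given sites, finitely many flip sequences cover all configurations. Hence, almost surely, no such choice of sites keeps these signs from some time on.

Suppose that a spin is eventually constant with positive probability. By symmetry, both final signs have positive probability. The process is a translation-covariant function of independent variables, so it is ergodic under horizontal shifts and under vertical shifts. A given row and a given column then both contain eventually constant spins of each sign, which we have just excluded. This proves (A).

### 3.5 Coarsening

In the window of (B), Lemma 3(ii) holds, and so does Lemma 4 with $k=2$.

*Energy.* Let $E(t)\le2$ be the mean number per site of bonds with unequal anticipated spins. In one time step, a bond changes its status only if exactly one endpoint flips. Assign the change to that endpoint.

By Lemma 3(ii), each flipping site removes at least two unsatisfied bonds and creates at most two. Call the flip *lowering* if it removes at least three. Translation invariance gives $E(t)-E(t-1)\le-2P_t$, where $P_t$ is the probability of a lowering flip at the origin at time $t$. Hence
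$$\sum_tP_t\le1 .\tag{11}$$

Let $B$ be an $L\times L$ box. Call a spin configuration *reducible* if some sequence of legal flips in $B$ flips a spin having at least three opposite neighbours. By Lemma 4, from a reducible configuration a lowering flip occurs in $B$ within a bounded time, with probability bounded below. Thus (11) implies
$$\operatorname{Prob}\big(s(t)\text{ is reducible}\big)\to0\qquad(t\to\infty).\tag{12}$$

*Corners.* As in [8], we show that an irreducible configuration has only $O(L)$ corners. Let $A$ be the set of negative sites in $B$.

Every component of $A$ contains a boundary site of $B$. Otherwise it could be erased row by row through legal flips, and the last flip would have four opposite neighbours. So $A$ has at most $4L$ components.

Enlarge $A$ by repeatedly adding a site of $B$ that has at least two neighbours in the current set. Each addition is a legal flip. By irreducibility the site has exactly two such neighbours, so the perimeter is conserved. The process ends with a union of separated rectangles, each touching the boundary of $B$.

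Consider one rectangle, of width $L_1$ and height $L_2$. Suppose that it contains $n$ components of $A$, forming $r$ maximal horizontal runs and $r'$ maximal vertical runs. Conservation of the perimeter gives $r+r'=L_1+L_2$.

Columns of the rectangle that miss $A$ are never adjacent and never extreme, since such columns could not be filled. There are therefore at most $n-1$ of them. So $r'\ge L_1-n+1$, whence $r\le L_2+n$. Similarly $r'\le L_1+n$.

A negative site whose north and east neighbours are positive ends both a horizontal and a vertical run. The rectangle thus contains at most $\min(L_1,L_2)+n$ such sites. It also covers at least $\min(L_1,L_2)$ boundary sites of $B$. Summing over the rectangles, $B$ contains at most $8L$ such sites.

By (12) and translation invariance, the limiting density of these sites is at most $8/L$ for every $L$, so it is zero. By symmetry the same holds for the other orientations and for the other sign.

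With probability tending to one, then, no plaquette in a fixed window has two adjacent unsatisfied bonds. In that case every wall runs straight across the window, and no two walls cross. This is the first statement of (B).

By rotation symmetry, the window is constant along its rows with probability at least $\frac12-o(1)$. This gives (4) and $\ell(t)\to\infty$.

### 3.6 Complete ordering

In the window of (C), Lemma 4 applies with $k=1$. Any nonuniform configuration has a positive spin next to a negative one. So from any state of a finite lattice, a bounded number of flips and steering steps brings all variables into $[-M,-m]$, or all into $[m,M]$, with probability bounded below.

Each of these two sets of states is invariant for $a\le a_0$. Indeed, the deterministic part of (1) is a convex combination of the $u_j$. Complete ordering therefore occurs almost surely, and the ordering time has a geometric tail.

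If $\sigma\le\sigma_0-(c+\varepsilon)g$, two opposite stripes of width at least 2 are frozen, by Lemma 3(i) with $k=1$. Such initial spins have positive probability. If $\sigma\ge\sigma_0+\varepsilon g$, every spin flips infinitely often, by Lemma 4 with $k=0$. This proves (C).

The same lemmas give complete ordering in infinite volume in one dimension.

**Corollary.** Consider the infinite chain, with $1-4g$ replaced by $1-2g$ in (1). Let $\sigma=\sigma_0-\gamma g$, with $\gamma$ fixed and $0.0503\simeq4q/D<\gamma<c$. For small $g$, $\langle s_i(t)s_j(t)\rangle\to1$ for all $i,j$, whereas the noiseless chain is pinned.

*Proof.* Lemmas 2, 3(i) and 4 hold with sums over two neighbours. Here $2q<\lambda D<Q_1$. The first inequality shows, as in Lemma 3(ii), that every flip of $\tilde s$ has an opposite neighbour that does not flip. So (11) holds, where a flip is now lowering if it has two such neighbours.

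The second inequality allows any spin next to a wall to flip. An interval containing two walls is thus reducible, since the domain between them can be erased. The limiting wall density is therefore $O(1/L)$ for every $L$, and so it vanishes. Without noise, pairs of equal spins are frozen by Lemma 3(i). ∎

### 3.7 The return to disorder

Let $\sigma\ge\sigma_0+\varepsilon$, and let $g$ be so small that $a'=a-8bg\ge a_0+\varepsilon/4$. We use a coupling argument of the kind familiar for high-noise cellular automata [10].

Let $K(x,\cdot)$ be the uniform law on $[f(x)-a',f(x)+a']$. The true update of a site is uniform on a larger interval containing this one. It can therefore be generated as follows. The site is *marked* with probability $\theta=8bg/a$, independently of everything else. An unmarked site is updated with $K$, without reference to its neighbours.

There are $T$ and $\delta>0$, depending only on $\varepsilon$, and a probability law $\nu$, such that
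$$K^T(x,\cdot)\ge\delta\,\nu\quad\text{for all }x.\tag{13}$$
For $a'\ge1$, all the laws $K(x,\cdot)$ already overlap in mass at least $1-b$.

For $a'<1$, steer a positive point to $\frac13$, then to $M$, then to $m-\varepsilon/8$. Further jumps $-a_0$ multiply the distance from $m$ by $\mu$, until the point is negative. Then steer it to $-0.4$ and wait. Negative starting points are steered there directly.

All these jumps are at most $a_0+\varepsilon/8$. The sequence can thus be followed to within $\varepsilon/40$, with probability at least $\varepsilon/40$ per step. In the last step the density near $-0.4$ is at least $\frac12$. This proves (13).

Run two copies of the lattice with the same marks, using identical updates wherever their inputs agree. Let $\Delta$ be the supremum over sites of the probability of disagreement, and consider a block of $T$ steps.

A site that is unmarked throughout the block evolves by $K$ alone. By (13), its two copies can be made to coincide at the end with probability at least $\delta$. A site is marked during the block with probability at most $T\theta$. It can then disagree at the end only if some site within distance $T$ disagreed at the start. Hence
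$$\Delta_{\rm end}\le\big[\,1-\delta+T\theta\,(2T+1)^2\,\big]\,\Delta_{\rm start}.$$
For small $g$ the bracket is less than one, uniformly in $\sigma$. This gives a unique stationary state, and exponential convergence of all local distributions to it.

Now take sites at mutual distances greater than $2n$. If $t\le n$, their spins at time $t$ are independent and symmetric. If $t>n$, couple the system to a copy restarted at time $t-n$ from independent symmetric values. In the copy these spins are independent and symmetric, and each differs from the true spin with probability at most $Ce^{-\beta n}$, for some $\beta>0$.

Correlations therefore decay exponentially, uniformly in $t$. Applying the same argument to about $\sqrt L$ equally spaced sites shows that a run of length $L$ has probability at most $C'e^{-\beta'\sqrt L}$. So $\ell(t)$ is bounded. Finally, $p(t)$ decays exponentially by Lemma 4 with $k=0$. This proves (D) and completes the proof of the theorem.

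## 4. Conclusions

We have proved that additive noise induces reentrant coarsening in the map lattice of [3] at arbitrarily weak coupling. The coarsening region reaches $g=0$ at the single point $\sigma_0$, as the extrapolation in [3] suggested, and we have computed this point and the slope of the depinning line.

The mechanism is simple. At $\sigma_0$ the two noisy attractors of a single map are about to merge, and each opposite neighbour lowers the noise needed for a flip by $cg$ to first order. Just above $\sigma_0-2cg$, corners of domains can move while flat walls and the bulk cannot. The lattice then has an exact Lyapunov function, although its dynamics is chaotic and synchronous.

Some questions remain open. We have not computed $g_0$, so we make no quantitative comparison with the simulations at $g\ge0.025$. We have obtained neither the growth exponents nor the precise form of the upper critical curve. Complete ordering is proved for finite lattices and for the infinite chain. On the infinite plane we have proved unbounded domain growth and the long-range order (4), but we have not excluded limit states with straight stripes. The analogous exclusion for the zero-temperature Ising model was conjectured in [8].
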